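\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks[3]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tz}{\widetilde{\zeta}}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Maximal order under perturbations of the primes]{The maximal order of Dirichlet $L$-functions\\ under small perturbations of the primes}
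\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known large values of a fixed non-principal Dirichlet $L$-function in the strip $\frac12<\s<1$ fall short of Montgomery's conjecture. We show that the Euler product, the location of the zeros and the polynomial spacing of the integers cannot close this gap. Assuming the generalized Riemann Hypothesis, we move each prime by less than any negative power of itself, keeping all non-trivial zeros and keeping the integers polynomially spaced, so that the logarithm of every non-principal $L$-function has maximal order exactly $(\log T)^{1-\s}/\log\log T$. The zeta-function of the same system attains the order of Littlewood's upper bound. Every power of $\log\log T$ between the known and the conjectured one also occurs, for single and for simultaneous values, and there is an analogue on the line $\s=1$.
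\end{abstract}

\maketitle

\section{\textbf{Introduction and statements of results}}

The maximal size of an $L$-function on a vertical line in the critical strip is unknown, even under the Riemann Hypothesis. Let $\frac12<\s<1$, and write $\log_j$ for the $j$-fold iterated logarithm. For the Riemann zeta-function, the prediction of Montgomery \cite{M} is
\begin{equation}\label{Mconj}
\max_{t\in[T,2T]}\log|\zeta(\s+it)|\asymp\frac{(\log T)^{1-\s}}{(\log_2T)^{\s}},
\end{equation}
and the same is expected of every Dirichlet $L$-function. Montgomery proved that $\log|\zeta(\s+it)|$ reaches this size for arbitrarily large $t$, and Aistleitner \cite{A} reproved this with a long resonator. In the other direction, the Riemann Hypothesis gives Littlewood's bound
\begin{equation}\label{Lit}
\log\zeta(\s+it)\ll\frac{(\log t)^{2-2\s}}{\log_2t}
\end{equation}
(see \cite[Theorem 14.5]{T}). The arguments of \cite{M,A} need non-negative coefficients. For a fixed non-principal character $\chi$, the best known order is
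\begin{equation}\label{AP}
\max_{t\in[T,2T]}\log|L(\s+it,\chi)|\gg\frac{(\log T)^{1-\s}}{\log_2T},
\end{equation}
proved for a wide class of $L$-functions by Aistleitner--Pa\'nkowski \cite{AP}. This order goes back to Levinson \cite{Le} for $\zeta(s)$, and Hilberdink \cite{Hi} showed that short resonators give no more. Inoue--Li \cite{IL} proved that distinct Dirichlet $L$-functions reach it simultaneously and in any prescribed directions, and Sourmelidis \cite{S} treated $L$-functions of higher degree. The same gap appears in the recent work of Dong--Yang--Zhao--Zhou \cite{DYZZ} on small values, which reaches the scale \eqref{Mconj} for almost all prime moduli but only the scale \eqref{AP} for every prime modulus.

We ask whether the loss in \eqref{AP} can be removed by a better use of the same information. We show that it cannot. We do not decide \eqref{Mconj} for $L(s,\chi)$ itself. What we prove is that its truth depends on very distant digits of the numbers $\log p$.

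Fix a non-decreasing function $\psi$ on $[2,\infty)$ with $\psi(x)\ge(\log x)^2$ and $\psi(x)=x^{o(1)}$. Attach to each prime $p$ a real number $\tp=e^{\lambda_p}$, and extend $n\mapsto\widetilde n$ completely multiplicatively. We call this system of Beurling primes \emph{admissible} if
\begin{enumerate}
\item[(A1)] $|\tp-p|\le e^{-\psi(p)}$ for all $p$;
\item[(A2)] there is a constant $C$ such that $|\log(\widetilde m/\widetilde n)|\gg(mn)^{-C}$ for all $m\ne n$.
\end{enumerate}
The ordinary primes are admissible. For $\Re s>1$ put
\[
\tL(s,\chi)=\sum_{n\ge1}\frac{\chi(n)}{\widetilde n^{\,s}}=\prod_p\Big(1-\frac{\chi(p)}{\tp^{\,s}}\Big)^{-1},
\]
and write $\tz(s)$ when $\chi=1$. By (A1), the series
\begin{equation}\label{quot}
\log\frac{\tL(s,\chi)}{L(s,\chi)}=\sum_p\Big(\log\big(1-\chi(p)p^{-s}\big)-\log\big(1-\chi(p)\tp^{\,-s}\big)\Big)
\end{equation}
converges locally uniformly for $\Re s>0$. Hence $\tL(s,\chi)$ continues to this half-plane and has \emph{exactly the same zeros and poles} there as $L(s,\chi)$.

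Let $\Theta$ be the supremum of the real parts of the zeros of all Dirichlet $L$-functions. \emph{We assume throughout that $\Theta<1$.} The generalized Riemann Hypothesis (GRH) is the statement $\Theta=\frac12$. The bound $\Theta\le\frac78$ is the main result of the preprint \cite{O}, and a proof of GRH has been announced \cite{Al}; our arguments use neither. Two characters are called equivalent if the same primitive character induces both.

\begin{theorem}\label{strip}
For every $0\le\beta\le1$ there is an admissible system with the following property. Let $\Theta<\s<1$, let $\bm\theta\in\RR^r$, and let $\chi_1,\dots,\chi_r$ be pairwise inequivalent non-principal Dirichlet characters. Then, for all large $T$, both
\[
\max_{t\in[T,2T]}\min_{1\le j\le r}\Re e^{-i\theta_j}\log\tL(\s+it,\chi_j)
\quad\text{and}\quad
\max_{t\in[T,2T]}\max_{1\le j\le r}|\log\tL(\s+it,\chi_j)|
\]
have the exact order
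\[
\frac{(\log T)^{1-\s}}{(\log_2T)^{\s+\beta(1-\s)}}.
\]
Moreover, the lower bound with $\beta=1$ holds for every admissible system.
\end{theorem}

The case $\beta=0$ is Montgomery's order, and the case $\beta=1$ is the order in \eqref{AP}. Thus the order obtained by Aistleitner--Pa\'nkowski and by Inoue--Li is the best that holds for all admissible systems. One system serves for all characters, all $\s$ and all large $T$.

\begin{remark}
In the resonance method, in effective forms of Kronecker's theorem and in moments of Dirichlet polynomials, off-diagonal terms are controlled by $|\log(m/n)|\ge1/\max(m,n)$. Replacing this inequality by (A2) shortens the usable polynomials from length $T$ to length $T^c$, which affects only the constant in \eqref{AP}. The functions $\tL$ are not claimed to satisfy a functional equation, and the numbers $\widetilde n$ have no additive structure. Our theorems say nothing against arguments that make essential use of either.
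\end{remark}

\begin{remark}
Random Beurling primes were used by Diamond--Montgomery--Vorhauer \cite{DMV} to show that the classical zero-free region is optimal under the hypotheses of Landau's method. Broucke--Kouroupis--Perfekt \cite{BKP} showed that a small perturbation of a Beurling system can enforce Bohr's spacing condition, which corresponds to (A2). We use both ideas. The new feature here is that the perturbations of different primes are strongly dependent.
\end{remark}

There is a similar gap on the line $\s=1$. Granville--Soundararajan \cite{GS} conjectured that the maximum of $|\zeta(1+it)|$ on $[T,2T]$ is $e^\gamma(\log_2T+\log_3T+O(1))$. Aistleitner--Mahatab--Munsch \cite{AMM} proved a lower bound of this shape on $[\sqrt T,T]$, again by positivity. Without positivity, the term $\log_3T$ can have any coefficient between $0$ and $1$.

\begin{theorem}\label{line}
For the system constructed for Theorem \ref{strip}, and every non-principal character $\chi$ modulo $q$, we have
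\[
\max_{t\in[T,2T]}|\tL(1+it,\chi)|=c_q\big(\log_2T+(1-\beta)\log_3T+O(1)\big),
\]
where
\[
c_q=e^\gamma\frac{\phi(q)}{q}\prod_{p\nmid q}\frac{1-1/p}{1-1/\tp}.
\]
\end{theorem}

In the system with $\beta=1$, the zeta-function goes to the opposite extreme.

\begin{theorem}\label{zeta}
Let $\Theta<\s<1$. For the system constructed for Theorem \ref{strip} with $\beta=1$, and all large $T$, we have
\begin{equation}\label{zetamax}
\max_{t\in[\sqrt T,T]}\log|\tz(\s+it)|\asymp\frac{(\log T)^{2-2\s}}{\log_2T}.
\end{equation}
Furthermore, there are constants $c,C>0$ such that, for $2\le B\le c(\log T)^{1-\s}$,
\begin{equation}\label{zetameas}
\frac1T\meas\Big\{t\in[\sqrt T,T]:\log|\tz(\s+it)|>B\frac{(\log T)^{1-\s}}{\log_2T}\Big\}\ge\exp\Big(-C\log B\,\frac{\log T}{\log_2T}\Big).
\end{equation}
\end{theorem}

Under GRH, then, a single admissible system satisfies the Riemann Hypothesis for all of its $L$-functions, satisfies the Lindel\"of bound on every line $\frac12<\s<1$, and makes both \eqref{Lit} and \eqref{AP} sharp. This may be compared with the dichotomy of Bondarenko--Darbar--Hagen--Heap--Seip \cite{BDHHS} on the critical line, where a shortage of large values of Dirichlet $L$-functions forces very large values of $\zeta$.

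\begin{remark}
The large deviation formulas of Lamzouri \cite{La} and Inoue--Li \cite{IL} are proved for levels $V\le a(\log T)^{1-\s}/\log_2T$ with a small constant $a$. At the level in \eqref{zetameas} they would predict a proportion whose logarithm is $\asymp-B^{1/(1-\s)}\log T/\log_2T$. For our system with $\beta=1$, this fails as soon as $B$ is a large constant. The proportion is zero for non-principal characters by Theorem \ref{strip}, and it is much larger than predicted for $\tz$.
\end{remark}

The upper bounds in Theorems \ref{strip} and \ref{line} come from the following estimate for Dirichlet polynomials.

\begin{proposition}\label{main}
Let $0\le\beta\le1$, and let $(\lambda_p)$ be the system constructed below. Let $\chi$ be non-principal and $\Theta<\s\le1$. Put $z=\log T\,(\log_2T)^{1-\beta}$. Then, for large $T$ and uniformly for $|t|\le2T$ and $x\ge z$,
\[
\sum_{z<p\le x}\frac{\chi(p)e^{-it\lambda_p}}{p^\s}\ll\frac{z^{1-\s}}{\log z}.
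\]
\end{proposition}

We now explain the idea of the construction. Consider the $N$ primes in $(y,2y]$, where $y$ is a power of $\log T$. At height $T$, condition (A2) says roughly that any $k\asymp\log T/\log_2T$ of the phases $e^{-it\lambda_p}$ behave independently. Montgomery's order requires about $\log T$ independent phases. We arrange that, to the precision visible at height $T$, the fine digits of the $\lambda_p$ are small integer combinations of only $O(k)$ real numbers. The coefficients form a random matrix modelled on Gallager's parity-check matrices \cite{G}. It has no short linear relations among its columns, which gives (A2). Yet the whole curve $t\mapsto(e^{-it\lambda_p})_p$ is covered by $\exp(O(k\log(2N/k)))$ small sets. Its correlation with a target $\overline\chi(p)$ that is unrelated to the matrix is therefore $O(\sqrt{Nk\log(2N/k)})$. After weighting by $y^{-\s}$ this is largest when $N\asymp k$, which is the order \eqref{AP}. The principal character is an exception because the curve passes through $(1,\dots,1)$, and the small covering number makes it return there often.

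Finally, we note that Proposition \ref{lower} below isolates a Diophantine inequality which would give Montgomery's lower bound for the ordinary $L$-functions, simultaneously. Our method gives no upper bound on the critical line, and we do not know whether there is a comparable obstruction there.

\section{\textbf{Preliminaries}}

Implied constants may depend on the system, the characters, $\s$ and $\e$. The letter $y$ always denotes a power of $2$, and we put
\[
\cP_y=\{p:y<p\le2y\},\qquad N=N_y=\#\cP_y\sim\frac y{\log y}.
\]
For a finitely supported integer vector $\bm a=(a_p)$ we write $\bm\lambda\cdot\bm a=\sum_pa_p\lambda_p$. Let $Y$ be the least power of $2$ exceeding $\exp(2\sqrt{\log T})$, and put
\[
D_\chi(t)=\sum_{p\le Y}\frac{\chi(p)e^{-it\lambda_p}}{p^\s}.
\]

\begin{lemma}\label{primes}
Let $\chi$ be a Dirichlet character, and let $\Theta<\s\le1$, $\e>0$, $x\ge2$ and $\tau\in\RR$. If $\chi$ is principal, suppose that $|\tau|\ge x^3$. Then
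\begin{gather}
\sum_{p\le x}\chi(p)p^{-i\tau}\ll x^{\Theta+\e}\log(|\tau|+2),\label{psum}\\
\log L(\s+i\tau,\chi)=-\sum_{p\le x}\log\Big(1-\frac{\chi(p)}{p^{\s+i\tau}}\Big)+O\big(x^{\Theta-\s+\e}\log(|\tau|+2)\big).\label{short}
\end{gather}
\end{lemma}

\begin{proof}
This is standard; compare \cite[Theorem 14.2]{T} and \cite[Lemma 1]{GS}. We may assume $\e<\s-\Theta$. The Borel--Carath\'eodory theorem gives $\log L(w,\chi)\ll\log(|\Im w|+2)$ for $\Re w\ge\Theta+\e/2$, where we require $|\Im w|\ge4$ if $\chi$ is principal. Apply Perron's formula, truncated at height $x$, to the series for $\log L$, and move the contour to this abscissa. Removing the higher prime powers in \eqref{psum} costs $O(x^{1/2})$, and completing them in \eqref{short} costs $O(x^{1/2-\s})$.
\end{proof}

\begin{lemma}\label{approx}
Assume {\rm(A1)}. For every $\chi$, every $\Theta<\s\le1$ and $\sqrt T\le t\le2T$, we have
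\[
\log\tL(\s+it,\chi)=-\sum_{p\le Y}\log\Big(1-\frac{\chi(p)}{\tp^{\,\s+it}}\Big)+O\Big(\frac1{\log T}\Big)=D_\chi(t)+O(1).
\]
\end{lemma}

\begin{proof}
Add \eqref{quot} to \eqref{short} with $x=Y$. For $p>Y$ we have $\psi(p)\ge4\log T$, so that $|\lambda_p-\log p|\ll T^{-4}/p$. These primes contribute $O(T^{-3})$ to \eqref{quot}, which proves the first equality. The second follows from $\tp^{\,-\s}=p^{-\s}+O(p^{-1-\s})$ and $\s>\frac12$.
\end{proof}

\begin{lemma}\label{hoeff}
Let $Z_1,\dots,Z_n$ be independent complex random variables with $|Z_i|\le1$, and let $n\le N$. Then for $u>0$
\[
\PP\Big(\Big|\sum_{i\le n}(Z_i-\EE Z_i)\Big|\ge u\Big)\le4\exp\Big(-\frac{u^2}{4N}\Big).
\]
\end{lemma}

\begin{proof}
Apply Hoeffding's inequality \cite{Ho} to the real and imaginary parts.
\end{proof}

The lower bounds will use a second spacing condition. Let $\cB_y$ be the set of non-zero integer vectors $\bm a$ supported on the primes $p\le e^N$ and satisfying
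\[
\sum_{p\le2y}|a_p|\le2N,\qquad\sum_{p>2y}|a_p|\le2.
\]
We say that a system has property $(\mathrm S_\beta)$ if there is a constant $C_1$ such that, for all large $y$,
\begin{equation}\label{Sbeta}
|\bm\lambda\cdot\bm a|\ge\exp\big(-C_1N(\log y)^\beta\big)\qquad(\bm a\in\cB_y).
\end{equation}
Since $\prod_pp^{|a_p|}\le(2y)^{2N}e^{2N}$ for $\bm a\in\cB_y$, every admissible system has property $(\mathrm S_1)$.

\section{\textbf{Construction of the perturbed primes}}

Fix $0\le\beta\le1$, and let $y_0$ be a power of $2$ that is sufficiently large in terms of $\psi$. We put $\lambda_p=\log p$ for $p\le y_0$. The blocks $\cP_y$ with $y\ge y_0$ are perturbed independently of one another, and we usually suppress $y$ from the notation. Put
\[
\eta=\frac{e^{-\psi(2y)}}{10y},\qquad\delta=e^{-\sqrt y},\qquad M=\lfloor\eta/\delta\rfloor,\qquad\Delta=1000(\log y)^\beta.
\]
Note that $\eta$ decreases with $y$, and that $y^2\delta\le\eta$ because $\psi(x)=x^{o(1)}$.

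Let $k_0=\lceil\sqrt y/\Delta\rceil$. The \emph{levels} of the block are the integers $k=2^ik_0$ with $i\ge0$ and $k<2N$. The largest level is at least $N$, and $\sqrt y\le\Delta k_0\le2\sqrt y$. For each level $k$ put
\[
Q_k=\big\lceil(100N/k)^2\big\rceil,\qquad\rho_k=\min(1,Q_k/k).
\]
Then
\begin{equation}\label{Qfacts}
2500\le Q_k\le(101N/k)^2,\qquad\rho_{k_0}=1,\qquad\sum_k2kQ_k\le y^2.
\end{equation}
For $p\in\cP_y$, each level $k$, and $1\le j\le2k$, we take the following independent random variables:
\begin{itemize}
\item $U_p$ is uniform on $\{1,\dots,M\}$;
\item $w_{k,j}(p)$ is $0$ with probability $1-\rho_k$, and otherwise is uniform on $\{1,\dots,Q_k\}$;
\item $\xi_{k,j}$ is uniform on $[0,1]$.
\end{itemize}
The variables $\xi_{k,j}$ are shared by all primes of the block. We define
\begin{equation}\label{deflambda}
\mu_p=\delta\Big(\Big\lfloor\frac{\log p}\delta\Big\rfloor+U_p\Big),\qquad
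\lambda_p=\mu_p+\sum_ke^{-\Delta k}\sum_{j=1}^{2k}w_{k,j}(p)\,\xi_{k,j}.
\end{equation}
By \eqref{Qfacts} we have
\begin{equation}\label{small}
0\le\lambda_p-\log p\le\eta+y^2\delta\le2\eta.
\end{equation}
Hence $|\tp-p|\le10y\eta\le e^{-\psi(p)}$, and (A1) always holds.

We first show that the matrices $(w_{k,j}(p))_{j,p}$ are small on average and still detect every short relation.

\begin{lemma}\label{matrix}
With probability at least $\frac12$, the following hold for all $y\ge y_0$.
\begin{enumerate}
\item[(a)] If $\bm a\in\ZZ^{\cP_y}$ has exactly $s\ge1$ non-zero coordinates, then $\sum_pa_pw_{k,j}(p)\ne0$ for some level $k\le\max(k_0,2s)$ and some $j\le2k$.
\item[(b)] For every level $k$ we have $\sum_{j,p}w_{k,j}(p)^2\le4NQ_k^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $S\subset\cP_y$ with $\#S=s\ge1$, and let $k$ be the least level with $k\ge s$. Then $k=k_0$ or $s>k/2$. A given row $(w_{k,j}(p))_{p\in S}$ is orthogonal to a given real vector with support exactly $S$ with probability at most
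\begin{equation}\label{onerow}
(1-\rho_k)^s+\frac1{Q_k}\le\frac2{Q_k}.
\end{equation}
Indeed, if some entry of the row is non-zero, then at most one of its $Q_k$ possible values gives orthogonality once the other entries are fixed. The term $(1-\rho_k)^s$ vanishes if $\rho_k=1$, and otherwise it is at most $e^{-Q_k/2}\le1/Q_k$.

Suppose that all $2k$ rows are orthogonal to some vector with support $S$. There is a set $I$ of at most $s\le k$ rows that spans all the rows. The common kernel of the rows in $I$ then contains a vector with support $S$, and every other row is orthogonal to this whole kernel. For a fixed $I$, condition on the rows in $I$ and select one vector with support $S$ in their kernel, if there is one. By \eqref{onerow}, the remaining rows, of which there are at least $k$, are all orthogonal to it with probability at most $(2/Q_k)^k$.

There are at most $4^k$ sets $I$. There are at most $(4N/k)^k$ sets $S$ of size at most $k$: use the bound $(eN/k)^k$ if $k\le N$, and $2^N$ if $N<k<2N$. So (a) fails for some $S$ assigned to the level $k$ with probability at most
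\[
\Big(\frac{32N}{kQ_k}\Big)^k\le\Big(\frac{32k}{10^4N}\Big)^k\le e^{-k}.
\]

The number of non-zero entries at level $k$ is binomial, with mean $2kN\rho_k\in[2N,2NQ_k]$. By Chebyshev's inequality it exceeds twice its mean with probability at most $1/N$, and otherwise (b) holds at this level. There are $O(\log y)$ levels, so the total probability of failure is
\[
\ll\sum_{y\ge y_0}\Big(e^{-k_0}+\frac{\log y}{N}\Big).
\]
This tends to $0$ as $y_0\to\infty$, since $y$ runs over powers of $2$.
\end{proof}

We write $\cE$ for the event in Lemma \ref{matrix}. It depends only on the variables $w_{k,j}(p)$.

\begin{lemma}\label{spacing}
Almost surely on $\cE$, the system satisfies {\rm(A2)} and $(\mathrm S_\beta)$.
\end{lemma}

\begin{proof}
Fix values of all the $w_{k,j}(p)$ for which $\cE$ holds. Suppose that an integer vector $\bm a$ has $s\ge1$ non-zero coordinates in a block $\cP_y$ with $y\ge y_0$, and take $k$ and $j$ from Lemma \ref{matrix}(a). The coefficient of $\xi_{k,j}$ in $\bm\lambda\cdot\bm a$ has absolute value at least $e^{-\Delta k}$. Conditioning on the other variables, we obtain
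\begin{equation}\label{ball}
\PP(|\bm\lambda\cdot\bm a|\le u)\le2ue^{\Delta k}\qquad(u\ge0).
\end{equation}
In particular $\bm\lambda\cdot\bm a\ne0$ almost surely.

To prove (A2), we may take $m\ne n$ coprime. Let $H=mn$, and let $\bm a$ be the exponent vector of $m/n$. Then $\sum|a_p|\le2\log H$ and $|\log(m/n)|\ge1/H$. If $H$ has no prime factor above $y_0$, there is nothing to prove. Otherwise, let $\cP_y$ be the first block with $y\ge y_0$ that contains a prime factor $p$ of $H$. We distinguish three cases.

If $\eta\le H^{-3}$, then \eqref{small} and the monotonicity of $\eta$ give
\[
|\bm\lambda\cdot\bm a|\ge\frac1H-\frac{4\log H}{H^3}\ge\frac1{2H}.
\]

If $\eta>H^{-3}$ and $\delta\le H^{-7}$, we condition on all variables except $U_p$. The $M$ possible values of $\bm\lambda\cdot\bm a$ are at least $\delta$ apart, so
\[
\PP\big(|\bm\lambda\cdot\bm a|\le H^{-7}\big)\le\frac{2H^{-7}/\delta+1}M\le\frac{6H^{-7}}\eta\le6H^{-4}.
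\]

If $\delta>H^{-7}$, then $\sqrt y<7\log H$. Since also $s\le\log H/\log y$, the level in \eqref{ball} satisfies $\Delta k\le\max(2\sqrt y,2\Delta s)\le2000\log H$. Hence
\[
\PP\big(|\bm\lambda\cdot\bm a|\le H^{-2004}\big)\le2H^{-4}.
\]
The series $\sum(mn)^{-4}$ converges. By the Borel--Cantelli lemma, almost surely $|\bm\lambda\cdot\bm a|\ge H^{-2004}$ with finitely many exceptions, and $\bm\lambda\cdot\bm a\ne0$ for these exceptions. This proves (A2).

For $(\mathrm S_\beta)$, we use $\pi(2y)\le3N$ to get
\[
\#\cB_y\le2^{2N}\binom{5N}{2N}(2e^N+1)^2\le e^{8N}.
\]
Suppose that $\bm a\in\cB_y$ has a non-zero coordinate in some $\cP_{y'}$ with $y_0\le y'\le y$. The levels of that block are less than $2N_{y'}\le2N_y$, and $\Delta_{y'}\le\Delta_y$. By \eqref{ball},
\[
\PP\big(|\bm\lambda\cdot\bm a|\le e^{-3\Delta_yN_y}\big)\le2e^{-1000N_y}.
\]
The Borel--Cantelli lemma gives \eqref{Sbeta} for all such $\bm a$ once $y$ is large. Every other $\bm a\in\cB_y$ has $\prod p^{|a_p|}\le y_0^{2N}e^{2N}$, and then (A2) gives $|\bm\lambda\cdot\bm a|\ge e^{-O(N)}$.
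\end{proof}

\section{\textbf{Upper bounds for Dirichlet polynomials}}

In this section we replace the curve $t\mapsto(e^{-it\lambda_p})_{p\in\cP_y}$ by a small finite set. Let $y\ge y_0$, and let $\ell\ge1$ be an integer. We call a level $k$ \emph{active} if $\Delta k\le2\ell$. Let $K$ be the largest active level, with $K=0$ if there is none. Let $\cN(y,\ell)$ be the set of all
\[
\nu=\big(\tau,\ (\varphi_{k,j})_{k\text{ active},\,j\le2k}\big)
\]
such that
\[
\tau\in y^{-2}\ZZ,\qquad|\tau|\le\min(e^\ell,\pi/\delta),\qquad\varphi_{k,j}\in(2\pi Q_k^{-2}\ZZ)/2\pi\ZZ.
\]
This set is not random. By \eqref{Qfacts},
\[
\sum_{k\text{ active}}2k\log Q_k^2\le8K\sum_{i\ge0}2^{-i}\log\frac{2^i\cdot101N}K=16K\log\frac{202N}K.
\]
Therefore
\begin{equation}\label{entropy}
\log\#\cN(y,\ell)\le h(y,\ell)\coloneqq\min(\ell,\sqrt y)+3\log y+16K\log\frac{202N}K,
\end{equation}
where the last term is read as $0$ when $K=0$. This term is increasing for $0\le K\le2N$. For $\nu\in\cN(y,\ell)$ and $p\in\cP_y$ we put
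\[
Z_p(\nu)=\exp\Big(-i\tau\mu_p-i\sum_{k\text{ active}}\sum_{j\le2k}w_{k,j}(p)\varphi_{k,j}\Big).
\]

\begin{lemma}\label{net}
Suppose that $\cE$ holds. For every $|t|\le e^\ell$ there is $\nu\in\cN(y,\ell)$ such that
\begin{equation}\label{close}
\sum_{p\in\cP_y}|e^{-it\lambda_p}-Z_p(\nu)|^2\le\frac{K^2}{50N}+\frac1y.
\end{equation}
If $|t|\le1/\delta$, we may also require that $|\tau-t|\le y^{-2}$.
\end{lemma}

\begin{proof}
Since $\mu_p\in\delta\ZZ$, the functions $e^{-it\mu_p}$ have period $2\pi/\delta$. Reduce $t$ to $[-\pi/\delta,\pi/\delta]$, and round it towards $0$ to a multiple $\tau$ of $y^{-2}$. This changes the phase of $e^{-it\mu_p}$ by $O(y^{-2}\log y)$. An inactive level satisfies $|t|e^{-\Delta k}\le e^{-\Delta k/2}\le e^{-\sqrt y/2}$. By \eqref{Qfacts}, the inactive levels contribute at most $y^2e^{-\sqrt y/2}$ to $|t\lambda_p|$. These two errors total at most $1/(2y)$ for each $p$.

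For the active levels we use random rounding, in the manner of Maurey (see \cite{P}). Independently for each $(k,j)$, round $te^{-\Delta k}\xi_{k,j}$ to one of the two neighbouring multiples of $2\pi Q_k^{-2}$, in such a way that the error $e_{k,j}$ has mean zero. Its variance is at most $\pi^2Q_k^{-4}$. By Lemma \ref{matrix}(b), the mean of
\[
\sum_{p\in\cP_y}\Big(\sum_{k\text{ active}}\sum_{j\le2k}w_{k,j}(p)e_{k,j}\Big)^2
\]
over the roundings is at most
\[
4\pi^2N\sum_{k\text{ active}}\frac1{Q_k}\le4\pi^2N\cdot\frac43\Big(\frac K{100N}\Big)^2\le\frac{K^2}{100N}.
\]
Let $(\varphi_{k,j})$ be a rounding for which the sum does not exceed its mean. Then \eqref{close} follows from $(u+v)^2\le2u^2+2v^2$.
\end{proof}

The next two lemmas bound the correlation of $Z_p(\nu)$ with a character.

\begin{lemma}\label{deviation}
Almost surely, for all large $y$, we have
\[
\Big|\sum_{y<p\le x}\chi(p)\big(Z_p(\nu)-\EE Z_p(\nu)\big)\Big|\le4\sqrt{Nh(y,\ell)}
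\]
for all $\ell\ge1$, all $\nu\in\cN(y,\ell)$, all $x\in(y,2y]$, and all $\chi$ of modulus at most $y$.
\end{lemma}

\begin{proof}
For fixed $\nu$, the variables $Z_p(\nu)$ with $p\in\cP_y$ are independent. Fix $\ell$, $x$ and $\chi$. By Lemma \ref{hoeff} and \eqref{entropy}, the inequality fails for some $\nu$ with probability at most $4e^{-3h(y,\ell)}\le4y^{-9}$. Nothing depends on $\ell$ once $\ell\ge y^2$. There are at most $y^2$ characters and at most $y$ different ranges of summation. So the probability of failure for a given $y$ is at most $4y^{-4}$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{lemma}\label{mean}
Let $\nu\in\cN(y,\ell)$ and $y<x\le2y$. Suppose that $\chi$ is non-principal or that $|\tau|\ge(2y)^3$. Then for every $\e>0$
\[
\sum_{y<p\le x}\chi(p)\,\EE Z_p(\nu)\ll y^{\Theta+\e}.
\]
\end{lemma}

\begin{proof}
The law of $(U_p,(w_{k,j}(p))_{k,j})$ is the same for all $p\in\cP_y$. Hence
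\[
\EE Z_p(\nu)=b(\nu)\exp\big(-i\tau\delta\lfloor\delta^{-1}\log p\rfloor\big),
\]
where $b(\nu)$ does not depend on $p$. Since $|\tau\delta|\le\pi$, we have
\[
|b(\nu)|\le\Big|\frac1M\sum_{u=1}^Me^{-i\tau\delta u}\Big|\le\min\Big(1,\frac{2\pi}{\eta|\tau|}\Big).
\]
If $|\tau|\ge y/\eta$, the sum in the lemma is therefore $O(1)$. If $|\tau|<y/\eta$, then $|\tau|\delta\le1/y$, so that $\EE Z_p(\nu)=b(\nu)p^{-i\tau}+O(1/y)$. In this case $\log(|\tau|+2)\ll\psi(2y)=y^{o(1)}$, and the result follows from \eqref{psum}.
\end{proof}

Since $\PP(\cE)\ge\frac12$, there is an outcome in $\cE$ for which the conclusions of Lemmas \ref{spacing} and \ref{deviation} hold. \emph{We fix one such outcome.} It defines an admissible system with property $(\mathrm S_\beta)$, and this is the system in our theorems.

Let $\chi$ be fixed, let $y$ be large, and let $|t|\le e^\ell$. By Lemma \ref{net} and the Cauchy--Schwarz inequality, replacing $e^{-it\lambda_p}$ by $Z_p(\nu)$ on the block costs $O(K+1)$. This is $O(\sqrt{Nh(y,\ell)})$, because $K\le\min(2N,h(y,\ell))$. Lemmas \ref{deviation} and \ref{mean} and partial summation now give
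\begin{equation}\label{block}
\sum_{y<p\le x}\frac{\chi(p)e^{-it\lambda_p}}{p^\s}\ll y^{\Theta-\s+\e}+y^{-\s}\sqrt{Nh(y,\ell)}\qquad(y<x\le2y).
\end{equation}
This holds for all non-principal $\chi$. It also holds for principal $\chi$ if $(2y)^3+1\le|t|\le1/\delta$.

\begin{proof}[Proof of Proposition \ref{main}]
Take $\ell=\lceil\log2T\rceil$ and $\e=(\s-\Theta)/2$. The primes in $(z,2z]$ contribute $O(z^{1-\s}/\log z)$ trivially, so it suffices to sum \eqref{block} over $y\ge z$. Since $\log z\sim\log_2T$, for these $y$ we have
\[
K\le\frac{2\ell}{1000(\log z)^\beta}\le\frac z{\log z}\le2N,\qquad N\ll\frac y{\log z}.
\]
It follows that
\[
K\log\frac{202N}K\ll\frac z{\log z}\log\frac{2y}z.
\]
We also have $\min(\ell,\sqrt y)^{1/2}\le\ell^{1/2-\e}y^{\e/2}\ll z^{1/2-\e}y^{\e/2}$. Hence the right-hand side of \eqref{block} is
\[
\ll y^{-\e}+z^{1/2-\e}y^{1/2-\s+\e/2}+\frac{z^{1-\s}}{\log z}\Big(\frac yz\Big)^{1/2-\s}\sqrt{\log\frac{2y}z}.
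\]
Here the term $3\log y$ of $h(y,\ell)$ has been absorbed in $y^{-\e}$. All the exponents of $y$ are negative. Summing over the powers of $2$ with $y\ge z$, we obtain
\[
\ll z^{-\e}+z^{1-\s-\e/2}+\frac{z^{1-\s}}{\log z}\ll\frac{z^{1-\s}}{\log z}.\qedhere
\]
\end{proof}

\section{\textbf{Extreme values of the perturbed $L$-functions}}

We keep the notation $z=\log T\,(\log_2T)^{1-\beta}$, and note that
\begin{equation}\label{zsize}
\frac{z^{1-\s}}{\log z}\asymp\frac{(\log T)^{1-\s}}{(\log_2T)^{\s+\beta(1-\s)}},\qquad\log z=\log_2T+(1-\beta)\log_3T.
\end{equation}
Mertens' theorem and (A1) give
\begin{equation}\label{mertens}
\prod_{p\le x,\ p\nmid q}\Big(1-\frac1{\tp}\Big)^{-1}=c_q\big(\log x+O(1)\big).
\end{equation}
We first prove the lower bounds. The method is the classical one of non-negative product weights, as in the Bohr--Jessen proof of Kronecker's theorem \cite{BJ}.

\begin{proposition}\label{lower}
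The lower bounds in Theorems \ref{strip} and \ref{line} hold for every system that satisfies {\rm(A1)} and $(\mathrm S_\beta)$.
\end{proposition}

\begin{proof}
We may assume that $C_1\ge100$ in \eqref{Sbeta}. Let $y$ be the largest power of $2$ with $C_1N_y(\log y)^\beta\le\frac12\log T$. Then $y\asymp z$ and $2y\le Y\le e^N\le T^{1/200}$.

Let $X=(X_p)$ be independent random variables, uniform on the unit circle, and write $X(t)=(e^{-it\lambda_p})_p$. Let $f=\sum_{\bm a}c(\bm a)\prod_pX_p^{a_p}$ be a trigonometric polynomial whose non-zero frequencies lie in $\cB_y$, with $\sum|c(\bm a)|\le T^{1/4}$. By \eqref{Sbeta}, each non-zero frequency satisfies $|\bm\lambda\cdot\bm a|\ge T^{-1/2}$. Hence
\begin{equation}\label{orth}
\frac1T\int_T^{2T}f(X(t))\,dt=\EE f(X)+O(T^{-1/4}).
\end{equation}

Suppose first that $\Theta<\s<1$. Put
\[
b_p=\frac1r\sum_{l=1}^re^{i\theta_l}\overline{\chi_l}(p),\qquad R=\prod_{p\in\cP_y}\big(1+\Re\overline{b_p}X_p\big),\qquad D_j=\sum_{p\le Y}\frac{\chi_j(p)X_p}{p^\s}.
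\]
Then $R\ge0$ and $\EE R=1$. Under the probability measure with density $R$, the $X_p$ remain independent. Their means are $b_p/2$ for $p\in\cP_y$ and $0$ otherwise. Thus $D_j$ has variance at most $\sum_pp^{-2\s}$, and its mean is
\[
m_j=\frac12\sum_{p\in\cP_y}\frac{\chi_j(p)b_p}{p^\s}=\Big(\frac{e^{i\theta_j}}{2r}+o(1)\Big)\sum_{p\in\cP_y}\frac1{p^\s}.
\]
The last step uses the prime number theorem for the non-principal characters $\chi_j\overline{\chi_l}$ with $l\ne j$.

The polynomials $R$ and $R|D_j-m_j|^2$ have their non-zero frequencies in $\cB_y$, and the sum of the absolute values of their coefficients is $O(2^NY^2)$. By \eqref{orth}, there is $t\in[T,2T]$ with $\sum_j|D_{\chi_j}(t)-m_j|^2\ll1$. At this point Lemma \ref{approx} gives
\[
\min_{1\le j\le r}\Re e^{-i\theta_j}\log\tL(\s+it,\chi_j)\gg\frac{y^{1-\s}}{\log y}\asymp\frac{z^{1-\s}}{\log z}.
\]
By \eqref{zsize}, this is the lower bound in Theorem \ref{strip}.

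Now let $\s=1$. Put $x=cy$ and $d_p=\lceil(x/p)^{2/3}\rceil$ for $p\le x$. Since $\sum_{p\le x}d_p\ll x/\log x$, we can fix $0<c<1$ so that $\sum_{p\le x}d_p\le N$. For $|w|=1$, consider Fej\'er's polynomial
\[
F_d(w)=\frac2{d+2}\Big|\sum_{j=0}^d\sin\Big(\frac{\pi(j+1)}{d+2}\Big)w^j\Big|^2.
\]
It has mean $1$, its coefficient of $w$ is $\cos(\pi/(d+2))$, and the absolute values of its coefficients sum to at most $d+1\le e^d$. This time we take
\[
R=\prod_{p\le x,\ p\nmid q}F_{d_p}\big(\chi(p)X_p\big).
\]
For $|w|=1$ we have $|1-w/\tp|^2=(1-1/\tp)^2+|1-w|^2/\tp$. We use this identity for $p\le x$ in Lemma \ref{approx}, and expand the logarithm for $p>x$. As $x\gg\log T$, we get
\[
\log|\tL(1+it,\chi)|\ge-\sum_{p\le x,\ p\nmid q}\log\Big(1-\frac1{\tp}\Big)+g(X(t))-O\Big(\frac1{\log T}\Big),
\]
where, for a suitable constant $C$,
\[
g=-C\sum_{p\le x,\ p\nmid q}\frac{|1-\chi(p)X_p|^2}p+\Re\sum_{x<p\le Y}\frac{\chi(p)X_p}p.
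\]
The second sum has mean zero against $R$, and so
\[
|\EE(Rg)|\ll\sum_{p\le x}\frac1{p\,d_p^2}\le x^{-4/3}\sum_{p\le x}p^{1/3}\ll\frac1{\log x}.
\]
Formula \eqref{orth} applies to $R$ and to $Rg$. Hence $g(X(t))\ge-O(1/\log x)$ for some $t\in[T,2T]$. By \eqref{mertens}, we have $|\tL(1+it,\chi)|\ge c_q(\log z-O(1))$ at this point. This is the lower bound in Theorem \ref{line}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strip}]
Our system is admissible and has property $(\mathrm S_\beta)$, so Proposition \ref{lower} bounds the first quantity in the theorem from below. The first quantity is at most the second. For non-principal $\chi$ and $t\in[T,2T]$, Lemma \ref{approx} and Proposition \ref{main} give
\[
|\log\tL(\s+it,\chi)|\le\sum_{p\le z}\frac1{p^\s}+O\Big(\frac{z^{1-\s}}{\log z}\Big)\ll\frac{z^{1-\s}}{\log z}.
\]
With \eqref{zsize}, this proves the first assertion. The last assertion follows from Proposition \ref{lower}, since every admissible system has property $(\mathrm S_1)$.
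\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
The lower bound is contained in Proposition \ref{lower}. For $t\in[T,2T]$, Lemma \ref{approx} and Proposition \ref{main} with $\s=1$ give
\[
\log|\tL(1+it,\chi)|\le-\sum_{p\le z,\ p\nmid q}\log\Big(1-\frac1{\tp}\Big)+O\Big(\frac1{\log z}\Big).
\]
The upper bound follows from \eqref{mertens} and \eqref{zsize}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeta}]
Let $\beta=1$ and $\ell=\lceil\log T\rceil$, and write $D(t)$ for $D_\chi(t)$ with $\chi=1$.

We begin with the upper bound in \eqref{zetamax}. Let $\sqrt T\le t\le T$ and $4\ell^2<y\le Y/2$. Then $(2y)^3+1\le t\le1/\delta$, so \eqref{block} applies. No level is active, and so $h(y,\ell)\ll\ell$. Taking $\e=(\s-\Theta)/2$, we see that these blocks contribute $O(1+\ell^{3/2-2\s})$ to $D(t)$. The remaining primes are at most $8\ell^2$, and they contribute $O(\ell^{2-2\s}/\log\ell)$. The upper bound now follows from Lemma \ref{approx}.

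For \eqref{zetameas}, let $y$ be a power of $2$ with $\log T\le y\le(\log T)^2/100$. Then $K\le K_1\coloneqq\ell/(500\log y)\le2N$. Also $202N/K_1\ll y/\log T$, and in particular $202N/K_1\le y$. By \eqref{entropy},
\[
h(y,\ell)\le\sqrt y+3\log y+16K_1\log\frac{202N}{K_1}.
\]
This gives both
\begin{equation}\label{hsmall}
h(y,\ell)\le\frac14\log T\qquad\text{and}\qquad h(y,\ell)\ll\frac{\log T}{\log_2T}\log\frac{2y}{\log T}.
\end{equation}
For the term $\sqrt y$ in the second estimate, consider separately $y\le(\log T)^{3/2}$ and $y>(\log T)^{3/2}$.

By Lemma \ref{net} and the pigeonhole principle, there is $\nu\in\cN(y,\ell)$ for which \eqref{close} holds on a set $S\subset[0,T]$ with
\[
\meas S\ge Te^{-h(y,\ell)}\ge T^{3/4}.
\]
For each prime $p$, let $v_p$ be the average of $e^{-it\lambda_p}$ over $t\in S$. The right-hand side of \eqref{close} is at most $N/10$, so $\sum_{p\in\cP_y}|v_p-Z_p(\nu)|^2\le N/10$. Since $|v_p|^2\ge\frac12-|v_p-Z_p(\nu)|^2$, we get $\sum_{p\in\cP_y}|v_p|^2\ge2N/5$. Therefore
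\[
\frac1{(\meas S)^2}\int_S\int_S\Re D(t-t')\,dt\,dt'=\sum_{p\le Y}\frac{|v_p|^2}{p^\s}\ge3W,\qquad\text{where }W=\frac N{15y^\s}.
\]
We have $|D|\le Y$ and $W\ge1$. The pairs with $|t-t'|<\sqrt T$ contribute at most $2YT^{-1/4}\le W$ to this average. The pairs with $\Re D(t-t')\le W$ also contribute at most $W$. So the remaining pairs make up a proportion at least $1/Y$ of $S\times S$. Since $\Re D$ is even, it follows that
\begin{equation}\label{many}
\meas\{t\in[\sqrt T,T]:\Re D(t)>W\}\ge\frac{\meas S}{2Y}\ge\frac{Te^{-h(y,\ell)}}{2Y}.
\end{equation}

Given $B$, let $y$ be the least power of $2$ with $y\ge C_2B^{1/(1-\s)}\log T$, where $C_2=C_2(\s)$ is large. If $c$ is small enough in terms of $C_2$, then $y\le(\log T)^2/100$ and $W\ge2B(\log T)^{1-\s}/\log_2T$. Moreover $\log(2y/\log T)\ll\log B$ and $\log Y\ll\sqrt{\log T}$. Thus \eqref{zetameas} follows from \eqref{many}, \eqref{hsmall} and Lemma \ref{approx}. Taking $B=c(\log T)^{1-\s}$ gives the lower bound in \eqref{zetamax}.
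\end{proof}

\end{document}
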